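\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremst}{Theorem}
\newtheorem*{conjecturest}{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\Trel}{T_{\mathrm{rel}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\DeclareMathOperator{\spt}{spt}
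\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Energy barriers of lattice triangulations]{Energy barriers of supercritical lattice triangulations in long rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the edge-flip Glauber dynamics on the triangulations of an $m\times n$ lattice rectangle, where a triangulation of total edge length $|\sigma|$ has weight $\lambda^{|\sigma|}$. Caputo, Martinelli, Sinclair and Stauffer conjectured that for $\lambda>1$ its mixing time is $\exp(\Omega(mn(m+n)))$. We disprove this for every $\lambda>1$: the mixing time is $\exp(o(mn(m+n)))$ whenever $m\to\infty$ and $n/m\to\infty$. The proof shows that the long edges of any triangulation can be squeezed, by flips, into a lower rectangle while keeping their horizontal length per unit area. It relies on the ergodicity of the action of $\SL$ on the plane.
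\end{abstract}

\maketitle

\section{Introduction}

Let $1\le m\le n$ be integers, and let $\Omega_{m,n}$ be the set of triangulations of the rectangle $[0,n]\times[0,m]$ that have every integer point of the rectangle as a vertex, and no other. Such a triangulation $\sigma$ has $3mn+m+n$ edges and $2mn$ triangles. Its triangles are \emph{unimodular}: they have integer vertices and area $1/2$. We write $|\sigma|$ for the sum of the $\ell^1$ lengths of its edges. When two adjacent triangles form a parallelogram, their common edge can be \emph{flipped}, that is, replaced by the other diagonal. Any two elements of $\Omega_{m,n}$ are joined by a sequence of flips.

\begin{definition}[Glauber dynamics]
Given $\lambda>0$, let $\pi$ be the probability measure on $\Omega_{m,n}$ proportional to $\lambda^{|\sigma|}$. We call
\begin{itemize}
\item \emph{Glauber dynamics} the Markov chain that picks a uniformly random edge of $\sigma$ and, if flipping it yields a triangulation $\sigma'$, moves to $\sigma'$ with probability $\pi(\sigma')/(\pi(\sigma)+\pi(\sigma'))$;
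\item \emph{mixing time}, denoted $\Tmix$, the first time at which the law of this chain is within $1/4$ of $\pi$ in total variation, for every initial state.
\end{itemize}
\end{definition}

\subsection*{The supercritical conjecture}
This model was introduced by Caputo, Martinelli, Sinclair and Stauffer \cite{CMSS15}. Their simulations indicate a phase transition at $\lambda=1$. For $\lambda<1$ the edges stay short, whereas for $\lambda>1$ long and nearly parallel edges fill macroscopic regions, which the dynamics is very slow to rearrange. The largest value of $|\sigma|$ has order $mn(m+n)$, and they predicted that the logarithm of the mixing time has the same order \cite[Conjecture~1.1(b)]{CMSS15}.

\begin{conjecturest}[Caputo, Martinelli, Sinclair, Stauffer]
For every $\lambda>1$,
\[
\Tmix=\exp\big(\Omega(mn(m+n))\big).
\]
\end{conjecturest}

There are at most $8^{mn}$ triangulations \cite{Anclin}, so entropy is negligible at this scale. The conjecture is therefore a statement about the energy landscape. It asks for two triangulations such that, on every path of flips between them, the total length falls below that of both ends by a fixed fraction of $mn(m+n)$.

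\subsection*{Existing results}
In the subcritical regime, $\Tmix=O(mn(m+n))$ when $\lambda$ is small enough \cite[Theorem~5.1]{CMSS15}. For fixed $m$, the bound $\Tmix=O(n^2)$ was extended to all $\lambda<1$ in \cite{CMSS16}, using the Lyapunov function of Stauffer \cite{Stauffer}. In the supercritical regime, the following lower bounds are Theorems 6.1 and 6.2 of \cite{CMSS15}.

\begin{theoremst}[Caputo, Martinelli, Sinclair, Stauffer]
For every $\lambda>1$ there is $c>0$ such that $\Tmix\ge\exp(c(m+n))$, and such that $\Tmix\ge\exp(cn^2/m)$ if $n\ge m^2/c$.
\end{theoremst}

Both bounds come from the time needed to reverse the slope of a long edge. The first shows that mixing is exponentially slow. The second gives the conjectured order $n^2$ in the exponent for each fixed $m$, with a constant that deteriorates as $m$ grows. We know of no upper bound for $\lambda>1$ other than $\exp(O(mn(m+n)))$, which follows from the range of $|\sigma|$ alone.

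\subsection*{Contributions}
We show that the conjecture is false, and that it fails along every sequence of rectangles whose height and aspect ratio both tend to infinity.

\begin{theoremst}[Corollary~\ref{cor:mixing}]
Let $\lambda>1$. As $m\to\infty$, uniformly in $n\ge m$,
\[
\log\Tmix\le 2m^2n\log\lambda+o(mn^2).
\]
In particular, for every $\eps>0$ there is $K$ such that
\[
\Tmix\le\exp\big(\eps\, mn(m+n)\big)\qquad\text{whenever } m\ge K \text{ and } n\ge Km.
\]
\end{theoremst}

\begin{remark}[Range of the theorem]
The assumption that $m$ is large cannot be removed, by the lower bound quoted above. When $n/m$ stays bounded, our estimate does not exclude that $\log\Tmix$ has order $mn(m+n)$. It shows that the ratio of these two quantities is at most $2(m/n)\log\lambda+o(1)$.
\end{remark}

\begin{remark}[Rate]
The proof uses compactness and gives no rate for the term $o(mn^2)$. We do not determine the true order of $\log\Tmix$ when $1\ll m\ll n$.
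\end{remark}

In a long rectangle, $|\sigma|$ is essentially the total horizontal length of the edges. To go from $\sigma$ to $\sigma'$, one would like to squeeze $\sigma$ into the strip $[0,n]\times[0,tm]$ and $\sigma'$ into the strip above it, and let $t$ decrease from $1$ to $0$. If the horizontal length per unit area were preserved, the total would interpolate linearly between its values at $\sigma$ and $\sigma'$, and there would be no barrier. The obstacle is that a vertical contraction does not preserve the lattice.

We first show that, at large scale, the long triangles of a triangulation are carried by finitely many thin trapezoids (\S\ref{sec:limits}). We then build the path by moving these trapezoids one at a time and refilling them (\S\ref{sec:barriers}). The refilling loses almost nothing because the largest horizontal length that fits in a convex region is asymptotically covariant under diagonal maps. This last fact, which does not involve the dynamics, is proved in \S\ref{sec:covariance}.

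\section{Scaling limits of packings}
\label{sec:limits}

For a compact convex set $T\subset\R^2$, we denote by $a(T)$ and $b(T)$ the lengths of its projections on the horizontal and vertical axes, and by $|T|$ its area. If $|T|>0$, we write $T^\kappa$ for the image of $T$ under the homothety of ratio $\kappa$ about its centroid. A \emph{packing} is a finite family $\cT$ of unimodular triangles with disjoint interiors. For a bounded set $U$ we put
\[
X(\cT)=\sum_{T\in\cT}a(T),\qquad M(U)=\max\{X(\cT):\cT\text{ is a packing contained in }U\}.
\]

\begin{definition}[Scalings]
A \emph{scaling} is a sequence of integer matrices $D_j=\diag(n_j,m_j)$ with $n_j\ge m_j\to\infty$. It is \emph{square} if $n_j=m_j$, and \emph{flat} if $n_j/m_j\to\infty$. We usually omit the index $j$. To a scaling we associate the set function
\[
F(U)=\liminf_{j\to\infty}\frac{M(DU)}{mn^2}.
\]
\end{definition}

The function $F$ is monotone, and superadditive on sets with disjoint interiors. For a convex body $P$, counting triangles gives $F(P)\le 2a(P)|P|$. Since the lattices $D^{-1}\Z^2$ become dense, we also have, for compact $K$,
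\begin{equation}\label{eq:translate}
F(K)\le F(U)\quad\text{if a translate of $K$ lies in the interior of $U$.}
\end{equation}

Let $Q$ be a convex body and let $\cT_j$ be packings contained in $D_jQ$. The measures
\[
\nu_j=\frac1{mn}\sum_{T\in\cT_j}\delta_{D^{-1}T}
\]
have mass at most $2|Q|$. They live on the space of non-empty compact convex subsets of $Q$, which is compact for the Hausdorff distance, so a subsequence converges weakly. When $\nu_j\to\nu$, we say that the packings \emph{converge to} $\nu$. In that case $X(\cT_j)/(mn^2)\to\int a\dd\nu$.

Say that two segments \emph{cross} if their relative interiors meet in exactly one point. Every element of $\spt\nu$ is a limit of triangles $D^{-1}T$ with $T\in\cT_j$, so it is a segment or a point. No two segments of $\spt\nu$ cross. Otherwise, for large $j$, two triangles of $\cT_j$ would have crossing sides, and their interiors would meet. The purpose of this section is to sort these segments into ordered families.

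\begin{definition}[Bundles and loads]
A \emph{bundle} is a trapezoid $Z$ of positive area, with bases on two vertical lines $x=x_0$ and $x=x_1>x_0$, together with segments
\[
\gamma_s=\big[(x_0,y_0(s)),(x_1,y_1(s))\big],\qquad 0\le s\le|Z|.
\]
One base may be a point. We require that $y_0,y_1$ be non-decreasing, that $\gamma_0$ and $\gamma_{|Z|}$ be the lower and upper sides of $Z$, and that the \emph{slice} $Z[s,s']$ between $\gamma_s$ and $\gamma_{s'}$ have area $s'-s$. In particular $y_0$ and $y_1$ are Lipschitz.

An \emph{$\eps$-load} on $Z$ is a finite Borel measure $\mu$ on $[0,|Z|]$ such that
\begin{equation}\label{eq:load}
\mu([s,s'])\le F\big(Z[s,s']^{1+4\eps}\big)\qquad\text{for all }s<s'.
\end{equation}
\end{definition}

\begin{proposition}[Decomposition into bundles]\label{prop:slicing}
Let packings contained in $DQ$ converge to $\nu$, and let $0<\eps<1/100$. For a segment $\gamma$, let $\gamma^\circ$ be the set of its points at horizontal distance at least $\eps^2/2$ from both of its ends. Let $U$ be an open set containing $\gamma^\circ$ for all $\gamma\in\spt\nu$.

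Then there are bundles $Z_1,\dots,Z_k$ with disjoint interiors and area at most $\eps$, contained in $U$ and in the convex hull of the segments of $\spt\nu$, and there are disjoint Borel sets $\cS_1,\dots,\cS_k\subset\spt\nu$, such that with $X_i=\int_{\cS_i}a\dd\nu$:
\begin{enumerate}[label=(\roman*)]
\item\label{it:mass} $\sum_iX_i\ge\int a\dd\nu-(4|Q|+1)\eps$;
\item\label{it:load} $Z_i$ carries an $\eps$-load of total mass $X_i$;
\item\label{it:avoid} if $i\ne l$, no segment of $\cS_i$ meets $Z_l^{1-4\eps}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Leaves.} Let $\eta=\eps^2/2$, and let $\cS$ be the compact set of those $\gamma\in\spt\nu$ for which $a(\gamma)\ge2\eps$. The other elements contribute at most $4|Q|\eps$ to $\int a\dd\nu$. The \emph{core} of $\gamma\in\cS$ is the largest subsegment of $\gamma^\circ$ whose ends have abscissae in $\eta\Z$. Its horizontal extent is at least $\eps$, and every point of $\gamma$ is within horizontal distance $\eps^2$ of it.

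Cores on different lines are disjoint, because segments of $\spt\nu$ do not cross. On a given line there are finitely many cores, and we call the connected components of their union \emph{leaves}. Leaves are thus pairwise disjoint segments. Each point of a leaf is interior to a collinear segment of $\spt\nu$, so no segment of $\spt\nu$ crosses a leaf.

Let $\ell(\gamma)$ be the leaf containing the core of $\gamma$. For each interval $I$ with ends in $\eta\Z$, the lines carrying a core whose projection contains $I$ form a compact set, and only finitely many of these sets are non-empty. The leaf $\ell(\gamma)$ is determined by the core of $\gamma$ and by which of these sets contain its line. Hence $\ell$ is Borel. By Lusin's theorem, $\ell$ is continuous on a compact set $\cS'\subset\cS$ with $\int_{\cS\setminus\cS'}a\dd\nu\le\eps$.

\emph{Bundles.} Sort the leaves in $\ell(\cS')$ according to the abscissae of their two ends. This gives finitely many compact families, whose unions are pairwise disjoint compact subsets of $U$. The leaves of one family are totally ordered by the heights of their midpoints. Cut each family into finitely many pieces, according to the interval $[r\theta,(r+1)\theta)$, $r\in\Z$, that contains this height.

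The closed convex hull of a piece is a trapezoid of vertical thickness at most $2\theta$, whose lower and upper sides are leaves. For small $\theta$, these trapezoids lie in $U$, have area at most $\eps$, and have disjoint interiors. We discard those of zero area. This costs nothing: $\nu\{\gamma\subset V\}\le2|V|$ for every open set $V$, so the segments contained in a given line form a $\nu$-null set.

Let $Z_1,\dots,Z_k$ be the remaining trapezoids, and let $\cS_i$ be the set of $\gamma\in\cS'$ whose leaf belongs to the $i$-th piece. We make $Z_i$ a bundle by taking the closure of the piece, interpolating linearly across its gaps, and parametrizing by area. For $\gamma\in\cS_i$, let $s_i(\gamma)$ be the parameter of $\ell(\gamma)$. Property \ref{it:mass} holds by construction.

\emph{Proof of \ref{it:load}.} Let $\mu$ be the image under $s_i$ of the measure $a\dd\nu$ restricted to $\cS_i$. Let $P=Z_i[s,s']$ and put the origin at its centroid, so that $-P\subset2P$. If $s_i(\gamma)\in[s,s']$, then $\ell(\gamma)\subset P$, and $\gamma$ extends beyond each end of $\ell(\gamma)$ by at most $\eps$ times the length of $\ell(\gamma)$. Therefore
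\[
\gamma\subset P+\eps(P-P)\subset P^{1+3\eps}.
\]
Being contained in the interior of $P^{1+4\eps}$ is an open condition. By the portmanteau theorem, the triangles of $\cT_j$ contained in $DP^{1+4\eps}$ have total horizontal extent at least $(\mu([s,s'])-o(1))mn^2$. This is \eqref{eq:load}.

\emph{Proof of \ref{it:avoid}.} Suppose that $\gamma\in\cS_i$ contains a point $z\in Z_l^{1-4\eps}$. The centroid of $Z_l$ is at distance at least $a(Z_l)/3\ge\eps/3$ from the lines of both bases. So $z$ is an interior point of $Z_l$ at distance at least $4\eps^2/3$ from these lines. The core of $\gamma$ is within horizontal distance $\eps^2$ of $z$. It lies in $Z_i$, hence outside the interior of $Z_l$. On the way from $z$ to its core, $\gamma$ must therefore cross the upper or the lower side of $Z_l$. These sides are leaves, which is a contradiction.
\end{proof}

\section{Energy barriers and mixing time}
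\label{sec:barriers}

We regard a triangulation as a packing. The $\ell^1$ perimeter of a triangle $T$ is $2a(T)+2b(T)$, so that for $\sigma\in\Omega_{m,n}$,
\begin{equation}\label{eq:length}
|\sigma|=X(\sigma)+\sum_{T\in\sigma}b(T)+m+n,\qquad 0\le\sum_{T\in\sigma}b(T)\le2m^2n.
\end{equation}
The main result of this section is that $X$ has no barrier of order $mn^2$.

\begin{theorem}[Absence of macroscopic barriers]\label{th:barrier}
There is a function $\omega$, with $\omega(m)\to0$ as $m\to\infty$, with the following property. For $n\ge m$, any $\sigma,\sigma'\in\Omega_{m,n}$ are joined by a path of flips all of whose states $\tau$ satisfy
\[
X(\tau)\ge\min\big(X(\sigma),X(\sigma')\big)-\omega(m)\,mn^2.
\]
\end{theorem}

\begin{corollary}[Mixing time]\label{cor:mixing}
For every $\lambda>1$ there is $C_\lambda$ such that for all $n\ge m\ge1$,
\[
\log\Tmix\le\big(2m^2n+\omega(m)\,mn^2\big)\log\lambda+C_\lambda\, mn.
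\]
\end{corollary}

The passage from barriers to mixing is the classical path argument of Holley and Stroock \cite{HS} and Sinclair \cite{Sinclair}. It was applied to this model for $\lambda\le1$ in \cite{CMSS16}.

\begin{proof}
Let $\Gamma=2m^2n+\omega(m)mn^2$ and $N=3mn+m+n$. By Theorem~\ref{th:barrier} and \eqref{eq:length}, each pair $\sigma,\sigma'$ is joined by a self-avoiding path $p_{\sigma\sigma'}$ on which $\pi\ge\lambda^{-\Gamma}\min(\pi(\sigma),\pi(\sigma'))$. For a flip $e=(\tau,\tau')$ of this path, the stationary flow is
\[
f(e)=\frac1N\,\frac{\pi(\tau)\pi(\tau')}{\pi(\tau)+\pi(\tau')}\ge\frac{\lambda^{-\Gamma}}{2N}\,\pi(\sigma)\pi(\sigma').
\]
The path bound on the inverse spectral gap \cite[Chapter~13]{LP} then gives
\[
\Trel\le\max_e\frac1{f(e)}\sum_{p_{\sigma\sigma'}\ni e}\pi(\sigma)\pi(\sigma')\,\mathrm{length}(p_{\sigma\sigma'})\le2N\,(\#\Omega_{m,n})^3\,\lambda^\Gamma .
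\]
The transition operator is an average of conditional expectations, one for each edge midpoint, so its spectrum is non-negative. Hence $\Tmix\le1+\Trel\log(4/\min\pi)$ \cite[Chapter~12]{LP}. We conclude using $\#\Omega_{m,n}\le8^{mn}$ \cite{Anclin} and $\log(1/\min\pi)=O_\lambda(mn^2)$.
\end{proof}

The proof of Theorem~\ref{th:barrier} uses Proposition~\ref{prop:slicing} and two other ingredients. The first is proved in Section~\ref{sec:covariance}. By a \emph{diagonal map} with factors $p,q>0$ we mean a map $A(x,y)=(px,qy)+z$, with $z\in\R^2$.

\begin{theorem}[Covariance of longest packings]\label{th:covariance}
Let $P$ be a convex body and let $A$ be a diagonal map with factors $p,q$. Along any square or flat scaling,
\[
M(DAP)=p^2q\,M(DP)+o(mn^2).
\]
\end{theorem}

The second is connectivity under constraints \cite[\S\S2.1--2.2 and Proposition~3.8]{CMSS15}: every set of non-crossing primitive lattice segments of the rectangle is contained in a triangulation, and any two triangulations containing it are joined by flips that leave it untouched. Applied to the sides of the triangles of a packing, this reads as follows.

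\begin{lemma}[\cite{CMSS15}]\label{lem:constraints}
Every packing $\cT$ contained in $[0,n]\times[0,m]$ extends to an element of $\Omega_{m,n}$. Any two extensions are joined by a path of flips through extensions of $\cT$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:barrier}]
Consider a sequence of rectangles with $n\ge m\to\infty$, and of pairs $\sigma,\sigma'\in\Omega_{m,n}$. It suffices to find a subsequence along which $\sigma$ and $\sigma'$ are joined with a loss $o(mn^2)$.

We may assume that $m/n$ converges. If the limit is zero we set $m'=m$, and otherwise we set $m'=n$. Then $D=\diag(n,m')$ is a flat or square scaling. The rescaled rectangles lie in $Q=[0,1]^2$ and converge to $Q_0=[0,1]\times[0,\alpha]$ for some $\alpha\in(0,1]$. We call $X(\cT)/(m'n^2)$ the \emph{weight} of a packing $\cT$. We may also assume that $\sigma$ and $\sigma'$ converge to measures $\nu$ and $\nu'$, and we put
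\[
\xi=\min\Big(\int a\dd\nu,\int a\dd\nu'\Big)\le2 .
\]
Fix $0<\eps<1/100$. Below, $C$ denotes absolute constants. By Lemma~\ref{lem:constraints}, it is enough to find, for large $j$, a chain of packings of the rectangle, from $\sigma$ to $\sigma'$, in which any two consecutive packings have a common part of weight at least $\xi-C\eps$.

\emph{Cells.} Apply Proposition~\ref{prop:slicing} to $\nu$ with $U=\R^2$. We have $\sum_iX_i\ge\xi-5\eps$ and, by \eqref{eq:load},
\[
X_i\le F(Z_i^{1+4\eps})\le2(1+4\eps)^3\eps\le3\eps .
\]
The sets $K_i=Z_i^{1-4\eps}$ are pairwise disjoint compact subsets of the interior of $Q_0$. For $t\in[\eps,1]$, let $K_i(t)$ be the image of $K_i$ under $(x,y)\mapsto(x,ty)$. It is the image of $Z_i^{1+4\eps}$ under a diagonal map with factors $\kappa$ and $\kappa t$, where $\kappa=\frac{1-4\eps}{1+4\eps}\ge1-8\eps$. By Theorem~\ref{th:covariance}, for each fixed $t$ the set $DK_i(t)$ contains a packing $\cP_i(t)$ of weight at least
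\[
(1-24\eps)\,t\,X_i-o(1).
\]
In the same way $\nu'$ gives numbers $X'_l$ and cells $K'_l$. For $t\in[0,1-\eps]$, let $K'_l(t)$ be the image of $K'_l$ under $(x,y)\mapsto(x,t\alpha+(1-t)y)$. Then $DK'_l(t)$ contains a packing $\cP'_l(t)$ of weight at least $(1-24\eps)(1-t)X'_l-o(1)$.

The cells defined at a given time $t$ are pairwise disjoint, since the line $y=t\alpha$ separates the two kinds, and they lie in the interior of $Q_0$. For large $j$, the union $\cP(t)$ of their packings is therefore a packing of the rectangle. Only finitely many values of $t$, chosen independently of $j$, will be used.

\emph{From $\sigma$ to $\cP(1)$.} For $0\le r\le k$, let $\cT_r$ consist of $\cP_1(1),\dots,\cP_r(1)$ and of the triangles of $\sigma$ that are disjoint from $D(K_1\cup\dots\cup K_r)$. Thus $\cT_0=\sigma$ and $\cT_k\supset\cP(1)$. Being disjoint from a compact set is an open condition. By Proposition~\ref{prop:slicing}\ref{it:avoid} and the portmanteau theorem, the triangles of $\sigma$ kept in $\cT_r$ have weight at least $\sum_{i>r}X_i-o(1)$. The common part of $\cT_{r-1}$ and $\cT_r$ thus has weight at least
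\[
(1-24\eps)\sum_{i\ne r}X_i-o(1)\ge\xi-C\eps .
\]
So $\cT_0,\dots,\cT_k,\cP(1)$ is a chain of the required kind. The same argument joins $\sigma'$ to $\cP(0)$.

\emph{From $\cP(1)$ to $\cP(0)$.} By compactness, distinct cells defined at the same time are at a distance bounded away from zero. We can therefore choose a subdivision of $[0,1]$, containing $\eps$ and $1-\eps$ and of mesh at most $\eps$, with the following property. On each of its intervals $[t',t]$, the cells that are defined on the whole interval sweep out pairwise disjoint regions. Call these cells \emph{active}.

We pass from $\cP(t)$ to $\cP(t')$ in three stages. First we remove the packings of the inactive cells. Then, for one active cell after another, we replace its packing at time $t$ by its packing at time $t'$. Finally we add the rest of $\cP(t')$. Every intermediate family is a packing.

If the cells $K_i$ are active they are used at times at least $t-\eps$, and if they are inactive then $t\le\eps$. If the cells $K'_l$ are active they are used at times at most $t$, and if they are inactive then $1-t\le\eps$. The common part of two consecutive packings misses at most one active cell. Its weight is therefore at least
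\[
(1-24\eps)\Big((t-\eps)_+\sum_iX_i+(1-t-\eps)_+\sum_lX'_l\Big)-3\eps-o(1)\ge\xi-C\eps .
\]
This completes the chain. Since $\eps$ is arbitrary and $m'/m$ is bounded, the loss is $o(mn^2)$.
\end{proof}

\section{Covariance of longest packings}
\label{sec:covariance}

We deduce Theorem~\ref{th:covariance} from a statement about a single bundle. For square scalings we need it for a larger class of maps.

\begin{proposition}\label{prop:bundle}
Let $\mu$ be an $\eps$-load on a bundle $Z$, with $0<\eps<1/100$, and let $A(x,y)=(px,cx+qy)+z$ with $p,q>0$. Assume either that the scaling is square, or that it is flat and $c=0$. Then
\[
F(AZ)\ge(1-25\eps)\,p^2q\,\mu([0,|Z|]).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:covariance}]
Passing to a subsequence, we may assume that $M(DP)/(mn^2)$ and $M(DAP)/(mn^2)$ converge, and that optimal packings of $DP$ converge to a measure $\nu$. Proposition~\ref{prop:slicing} gives bundles $Z_i\subset P$ with disjoint interiors. By Proposition~\ref{prop:bundle},
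\[
F(AP)\ge\sum_iF(AZ_i)\ge(1-25\eps)\,p^2q\,\big(F(P)-(4|P|+1)\eps\big).
\]
Letting $\eps\to0$ gives $F(AP)\ge p^2qF(P)$. The same inequality for $AP$ and $A^{-1}$ gives equality.
\end{proof}

Proposition~\ref{prop:bundle} is proved slice by slice. Slices whose segments are nearly parallel are refilled with a periodic pattern, of the best possible density
\[
c_*=\sup_Z\ \limsup_{m\to\infty}\ \sup_{n\ge m}\ \frac{M(\diag(n,m)Z)}{mn^2\,a(Z)|Z|}\le2 .
\]
Here the supremum is over trapezoids with vertical bases, one of which may be a point. We never need the value of $c_*$.

\begin{lemma}[Parallel filling]\label{lem:parallel}
The inequality $F(P)\ge c_*a(P)|P|$ holds for every scaling if $P$ is a rectangle with sides parallel to the axes. It holds for square scalings if $P$ is a parallelogram with two vertical sides.
\end{lemma}

\begin{proof}
\emph{A vertical strip.} Fix $\delta>0$. There are a trapezoid $Z$ and arbitrarily large $n_0\ge m_0$ such that $Z'=\diag(n_0,m_0)Z$ satisfies $M(Z')\ge(c_*-\delta/2)a(Z')|Z'|$. If $o$ is the midpoint of the upper side of $Z'$, then $Z'\cup(2o-Z')$ is a parallelogram with vertical sides of length $H=2|Z'|/a(Z')$. The slopes of the upper and lower sides of $Z'$ are bounded independently of $n_0$ and $m_0$. So we can replace $2o$ by a lattice point at bounded distance, keeping the interiors of the two trapezoids disjoint, and then stack vertical translates of the pair with an integer period $H+O(1)$.

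Fill each of these trapezoids with a copy of an optimal packing of $Z'$. Taking $m_0$ large, we obtain an integer $r=a(Z')+O(1)\ge1/\delta$ and a periodic family of triangles in $[0,r]\times\R$, with total horizontal extent at least $(c_*-\delta)r^2$ per unit height. We now fix this family, and implied constants may depend on it. For every integer $k$, it contains a packing $\cT^k$ of $[0,r]\times[0,k]$, made of $O(k)$ triangles of bounded size, with
\[
X(\cT^k)\ge(c_*-\delta)r^2k-O(1).
\]

\emph{Rectangles.} By \eqref{eq:translate} it suffices to treat $P=[0,L]\times[0,W]$. Let $k=\lfloor Ln/(r+1)\rfloor$, and let $g(x,y)=(kx+y,x)$, which is an automorphism of $\Z^2$. The rectangles
\[
R_i=[i,i+r]\times[-ik,-ik+k],\qquad i\in\Z,\quad 0\le i\le Wm-r,
\]
have disjoint interiors, and $gR_i\subset[0,k(r+1)]\times[i,i+r]\subset DP$. Put a translate of $\cT^k$ in each $R_i$ and apply $g$. As $a(gT)\ge k\,a(T)-b(T)$, the resulting packing has total horizontal extent at least
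\[
(Wm-r)\big((c_*-\delta)r^2k^2-O(k)\big)=\Big((c_*-\delta)\frac{r^2}{(r+1)^2}L^2W-o(1)\Big)mn^2 .
\]
Letting $\delta\to0$ proves the first claim. Note that the triangles used have vertical extent at most $r$.

\emph{Parallelograms.} Let the scaling be square. Approximating $P$ from inside, we may assume that its non-vertical sides are parallel to a primitive vector $(u,v)\in\Z^2$ with $u>0$. Choose $g'\in\SL$ with $g'(1,0)=(u,v)$. The parallelogram $g'^{-1}P$ has horizontal sides of length $a(P)/u$. Its interior contains finitely many disjoint axis-parallel rectangles, with lengths arbitrarily close to $a(P)/u$ and total area arbitrarily close to $|P|$. Fill them as above and apply $g'$, which commutes with $D$. Each of the $O(n^2)$ triangles has bounded vertical extent, so $a(g'T)=u\,a(T)+O(1)$. The second claim follows.
\end{proof}

The other slices are refilled with images of slices of $Z$ under $\SL$. The suitable matrices are provided by the following classical consequence of Moore's ergodicity theorem, see \cite[\S2.2]{Zimmer}.

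\begin{theorem}\label{th:ergodic}
If $W\subset\R^2$ is a measurable set of positive area, then $\bigcup_{g\in\SL}gW$ has full Lebesgue measure in $\R^2$.
\end{theorem}

Both cases of Proposition~\ref{prop:bundle} start with the same reduction. By \eqref{eq:load} and the definition of $c_*$, the load $\mu$ has a density
\begin{equation}\label{eq:density}
\rho\le(1+4\eps)^3c_*\,a(Z).
\end{equation}
Call $s\in(0,|Z|)$ \emph{regular} if $y_0$ and $y_1$ are differentiable at $s$, and if the distribution function of $\mu$ has derivative $\rho(s)>0$ there. Regular points carry all the mass of $\mu$. It is enough to prove that for almost every regular $s$,
\begin{equation}\label{eq:local}
\liminf_{h\downarrow0}\frac{F(AZ[s,s+h])}{h}\ge(1-22\eps)\,p^2q\,\rho(s).
\end{equation}
Indeed, the intervals $[s,s+h]$ for which $F(AZ[s,s+h])\ge(1-25\eps)p^2q\,\mu([s,s+h])$ then form a Vitali cover of a set of full $\mu$-measure. Finitely many disjoint ones carry as much of $\mu$ as we wish, and $F$ is superadditive. In what follows we write $\phi=y_1-y_0$, and we let $v(s)=(a(Z),\phi(s))$ be the vector of the segment $\gamma_s$.

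\begin{proof}[Proof of Proposition~\ref{prop:bundle} for square scalings]
If $s$ is regular and $\phi'(s)=0$, then $Z[s,s+h]$ contains a parallelogram with two vertical sides, horizontal extent $a(Z)$ and area $h-o(h)$. Lemma~\ref{lem:parallel}, applied to its image under $A$, and \eqref{eq:density} give \eqref{eq:local}. It remains to treat the set $G$ of regular points where $\phi'\ne0$.

\emph{The shape of a thin slice.} For $w\in[0,2]$ let
\[
\Delta(w)=\{(\xi,\zeta):0\le\xi\le1,\ 0\le\zeta\le(1-\xi)w+\xi(2-w)\},
\]
and put $w(s)=a(Z)y_0'(s)$, so that $a(Z)y_1'(s)=2-w(s)$. Let $s$ be regular, let $B$ be a linear map with $\det B>0$, and let $V'$ be a vector with $\det(Bv(s),V')=\det B$. Then, up to translation,
\begin{equation}\label{eq:shape}
BZ[s,s+h]\longrightarrow\Delta(w(s))\quad\text{in the basis }(Bv(s),hV'),\text{ as }h\downarrow0 .
\end{equation}
This is immediate for $V'=B(0,1/a(Z))$. Any other choice of $V'$ differs from this one by a multiple of $Bv(s)$, which changes the first coordinate by $O(h)$ only.

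By compactness there is $\theta>0$ such that, if $|w-w'|\le\theta$ and $0<\kappa'\le1-\eps$, a translate of $\kappa'\Delta(w')$ lies in the interior of $\Delta(w)$. Split $G$ into countably many Borel sets, on each of which $w$ varies by at most $\theta$ and $\rho$ varies by a factor at most $1+\eps$. Let $E$ be one of these sets, of positive measure. We prove \eqref{eq:local} for almost every $s\in E$.

\emph{Matching two segments.} Since $\phi$ is Lipschitz and $\phi'\ne0$ on $E$, the area formula shows that $\phi$ maps subsets of $E$ of positive measure to sets of positive measure. In particular
\[
W=\{r\,v(s'):s'\in E,\ 1\le r\le1+\eps\}
\]
has positive area. Let $A_0$ be the linear part of $A$. By Theorem~\ref{th:ergodic} and Fubini's theorem, for almost every $y\in\R$ there is $r\in[1-6\eps,1-5\eps]$ such that $rA_0(a(Z),y)\in\SL\, W$. By the property of $\phi$ just noted, this applies to $y=\phi(s)$ for almost every $s\in E$. For such an $s$, there are $s'\in E$, $g\in\SL$ and $\kappa\in[1-7\eps,1-5\eps]$ with
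\begin{equation}\label{eq:match}
g\,v(s')=\kappa A_0v(s).
\end{equation}
These are now fixed, and implied constants may depend on them.

\emph{Moving the triangles.} Let $V=A_0v(s)$, choose $V'$ with $\det(V,V')=pq$, and set
\[
h'=\kappa^2pq\,h,\qquad P_h=Z[s',s'+h']^{1+4\eps}.
\]
We work in the basis $(V,hV')$ and up to translations. By \eqref{eq:shape} with $B=A_0$, the set $AZ[s,s+h]$ converges to $\Delta(w(s))$. Next apply \eqref{eq:shape} at $s'$ with $B=g$, the vector $V'/(\kappa pq)$ and the width $h'$. The corresponding basis is $(\kappa V,\kappa hV')$, so $gP_h$ converges to $\kappa(1+4\eps)\Delta(w(s'))$. As $\kappa(1+4\eps)\le1-\eps$, a translate of $gP_h$ lies in the interior of $AZ[s,s+h]$ for all small $h$.

The difference of two points of $P_h$ has the form $\xi v(s')+O(h)$ with $\xi\in\R$. By \eqref{eq:match}, $g$ multiplies the first coordinate of $v(s')$ by $\kappa p$. Hence every triangle $T\subset nP_h$ satisfies $a(gT)\ge\kappa p\,a(T)-O(hn)$. A packing of $nP_h$ has $O(hn^2)$ triangles, and $g$ maps it to a packing of $ngP_h$. Using \eqref{eq:translate} and \eqref{eq:load}, we get
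\[
F(AZ[s,s+h])\ge\kappa p\,F(P_h)-O(h^2)\ge\kappa^3p^2q\,\rho(s')\,h-o(h).
\]
Finally $\kappa^3\rho(s')\ge(1-7\eps)^3(1+\eps)^{-1}\rho(s)\ge(1-22\eps)\rho(s)$, which proves \eqref{eq:local}.
\end{proof}

This argument does not apply to a flat scaling, which does not commute with $\SL$. Instead, we split the triangles into about $n/m$ groups, each of which an integer shear brings into a square of side $O(m)$, and we apply the square case to each group.

\begin{lemma}[Tall triangles]\label{lem:tall}
Let the scaling be flat, let $P$ be a convex body, and let $\delta>0$. Let $\cT_j$ be packings contained in $DP$, all of whose triangles satisfy $b(T)\ge\delta m$. If $A$ is a diagonal map with factors $p,q$, and $U$ is a bounded open set containing $AP$, then
\[
F(U)\ge p^2q\,\liminf_{j\to\infty}\frac{X(\cT_j)}{mn^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:translate} we may assume that $A$ is linear. Choose $R$ with $P\subset[-R,R]^2$ and fix $0<\eps<1/100$. Constants $C$ may depend on $P$, $A$, $U$ and $\delta$, but not on $\eps$ or $j$. We describe positions in coordinates divided by $m$, so that the triangles lie in $\{|x|\le Rn/m,\ |y|\le R\}$. The extents $a(T)$ and $b(T)$ are still measured in lattice units. In these coordinates, the maps
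\begin{equation}\label{eq:shear}
(x,y)\mapsto(x+k+ly,\,y),\qquad k,l\in\Z,
\end{equation}
preserve the lattice and all vertical extents.

\emph{Boxes.} The \emph{spine} of a triangle is a side joining a lowest vertex to a highest one. Each triangle lies within horizontal distance $1/(\delta m^2)$ of its spine, and spines do not cross. Write the line of a spine as $x=\alpha+\beta y$; then $|\beta|\le Cn/m$. In the $(\alpha,\beta)$-plane consider the \emph{boxes} $o+z+[0,1-\eps]^2$, $z\in\Z^2$, and identify a box with the set of triangles whose spines have their parameters in it. By averaging, the offset $o$ can be chosen so that the boxes carry a fraction at least $(1-\eps)^2$ of $X(\cT_j)$.

At most $Cn/m$ boxes are non-empty. Indeed, the vertical projection of each spine contains one of $C$ fixed intervals $[y',y'']$ of length $\delta/2$. For the spines above one such interval, the pairs of abscissae at heights $y'$ and $y''$ form a monotone chain in $[-Rn/m,Rn/m]^2$. Such a chain meets at most $Cn/m$ unit squares of the grid, and $(\alpha,\beta)$ is a fixed linear function of the pair.

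\emph{Disjoint regions.} Let $\eta=\eps^2/4$, and choose $\theta\in(0,1)$ with $2\theta(1+(1+R)/\eta)<\eps$. For a box $B$, let $U_B$ be the open set of points $(x+x',y)$ such that $|x'|<\theta$ and $(x,y)$ lies on a spine of $B$, at vertical distance more than $\eta$ from both of its ends.

These sets are pairwise disjoint. Suppose that a point at height $y$ lies in two of them, and let $\alpha_0+\beta_0y$ be the difference between the equations of the two spines involved. Its absolute value at $y$ is less than $2\theta$, and it does not change sign on $[y-\eta,y+\eta]$. So $|\beta_0|\le2\theta/\eta<\eps$ and $|\alpha_0|\le2\theta+2R\theta/\eta<\eps$, which forces the two boxes to coincide.

\emph{Refilling one region.} We claim that for a suitable constant $C$, for all large $j$ and every box $B$, the region $AU_B$ contains a packing $\cP_B$ with
\begin{equation}\label{eq:box}
\sum_{T\in\cP_B}b(T)\ge pq^2\sum_{T\in B}b(T)-C\eps m^3 .
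\end{equation}
Suppose that this fails for boxes $B_j$ along a subsequence. A map $g_j$ of the form \eqref{eq:shear} moves the parameters of $B_j$ into $[-1,1]^2$, and hence its triangles into $Q=[-R-2,R+2]\times[-R,R]$. Choose another such map $g'_j$ so that
\[
A_j=g'_jAg_j^{-1}:(x,y)\mapsto(px+c_jy+d_j,\,qy)\qquad\text{with }c_j,d_j\in[0,1].
\]
Along a further subsequence, $A_j$ converges to a map $A_\infty$, and the packings $g_jB_j$ converge to a measure $\nu$ for the square scaling $\diag(m,m)$.

Define an open set $U_\infty$ like $U_B$, using the segments of $\spt\nu$ in place of the spines, $\theta/2$ in place of $\theta$, and $3\eta/2$ in place of $\eta$. Every segment of $\spt\nu$ is a limit of spines of $g_jB_j$. So each point of $A_\infty U_\infty$ has a neighbourhood contained in $A_jg_jU_{B_j}=g'_jAU_{B_j}$ for all large $j$. The same then holds for each compact subset of $A_\infty U_\infty$.

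Now apply Proposition~\ref{prop:slicing} and the square case of Proposition~\ref{prop:bundle}, with the two axes exchanged. The set $U_\infty$ is admissible in Proposition~\ref{prop:slicing} because $3\eta/2<\eps^2/2$. We obtain finitely many bundles $Z_i\subset U_\infty$, and packings of the compact set $\bigcup_iA_\infty Z_i$ whose total vertical extent is at least
\[
\Big((1-25\eps)\,pq^2\Big(\int b\dd\nu-(4|Q|+1)\eps\Big)-o(1)\Big)m^3 .
\]
Here $\int b\dd\nu=\lim m^{-3}\sum_{T\in B_j}b(T)\le4R|Q|$. The images of these packings under $g_j'^{-1}$ therefore satisfy \eqref{eq:box} for large $j$, with a constant depending only on $R$, $p$ and $q$. This contradiction proves the claim.

\emph{Summing over the boxes.} The union $\cP$ of the packings $\cP_B$ is a packing. In lattice units it lies within horizontal distance $pm=o(n)$ of $DAP$, hence in $DU$ for large $j$. Both $\cP$ and $\cT_j$ have at most $Cmn$ triangles.

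For each non-empty box, let $\beta_B$ be the parameter $\beta$ of one of its spines. In the rescaled coordinates, the triangles of $B$ and the region $U_B$ lie within horizontal distance $C$ of the line of this spine. The map $A$ multiplies the parameter $\beta$ of a line by $p/q$. Therefore
\begin{align*}
a(T)&\le|\beta_B|\,b(T)+Cm&&\text{for }T\in B,\\
a(T)&\ge\tfrac pq|\beta_B|\,b(T)-Cm&&\text{for }T\in\cP_B .
\end{align*}
Multiply \eqref{eq:box} by $\frac pq|\beta_B|\le Cn/m$ and sum over the at most $Cn/m$ non-empty boxes. This gives
\[
X(\cP)\ge p^2q\,(1-\eps)^2X(\cT_j)-C\eps\,mn^2-Cm^2n .
\]
We divide by $mn^2$, let $j\to\infty$, and then let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bundle} for flat scalings]
We check \eqref{eq:local}. At almost every regular $s$ with $\phi(s)=0$, we also have $\phi'(s)=0$. Then $Z[s,s+h]$ contains an axis-parallel rectangle of length $a(Z)$ and area $h-o(h)$. Since $A$ is diagonal, Lemma~\ref{lem:parallel} and \eqref{eq:density} give \eqref{eq:local}.

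Now let $s$ be regular with $\phi(s)\ne0$, fix a small $h$, and put $P=Z[s,s+h]^{1+4\eps}$. This set lies within distance $O(h)$ of a fixed line that is not horizontal. So a triangle $T\subset DP$ with $b(T)<hm$ satisfies $a(T)=O(hn)$. Remove all such triangles from an optimal packing of $DP$, which has $O(hmn)$ triangles. By \eqref{eq:load}, the remaining packings $\cT_j$ satisfy
\[
\liminf_{j\to\infty}\frac{X(\cT_j)}{mn^2}\ge\mu([s,s+h])-O(h^2).
\]
The homothety of ratio $(1+5\eps)^{-1}$ about the centroid of $P$, followed by $A$, is a diagonal map that sends $P$ into the interior of $AZ[s,s+h]$. Lemma~\ref{lem:tall}, applied to this map with $\delta=h$, yields
\[
F(AZ[s,s+h])\ge(1+5\eps)^{-3}\,p^2q\,\big(\mu([s,s+h])-O(h^2)\big).
\]
Dividing by $h$ and letting $h\downarrow0$ proves \eqref{eq:local}.
\end{proof}

\end{document}
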